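\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ph}{\varphi}
\newcommand{\qq}{\boldsymbol q}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\back}{\backslash}
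\newcommand{\wt}{\widetilde}

\begin{document}

\title[Generating series for special cycles]{A short proof of Kudla's theorem on generating series for special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact Shimura variety attached to a quadratic space of signature
$((m,2)^{d_+},(m+2,0)^{d-d_+})$ over a totally real field. Kudla proved that the Bloch-Beilinson conjecture implies the modularity of the generating series for special cycles in $\CH^{nd_+}(S)$, for $1\le n\le m$. We give a short proof. The embedding trick is retained, but the pullback formula is obtained from one fiber square, the vanishing of odd cohomology from the Akizuki-Nakano theorem, and the convergence of the series from the triangle inequality. The argument also shows, with no conjecture, that the series is modular modulo the kernel of the Abel-Jacobi map.
\end{abstract}

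\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Kudla's paper \cite{K}. Let $F$ be a totally real field of degree $d$, and let $V$ be an anisotropic quadratic space over $F$ of signature
\begin{equation}\label{sig}
((m,2)^{d_+},(m+2,0)^{d-d_+}),\qquad m\ge1,\quad d_+\ge 1.
\end{equation}
The main case is $d_+<d$, where anisotropy is automatic. The associated Shimura variety $S$, of neat level, is smooth and projective. For $1\le n\le m$ and a Schwartz function $\ph$ on $V(\A_f)^n$, its weighted special cycles form a formal series
\begin{equation}\label{series}
\phi_n(\tau,\ph,S)=\sum_{T\in\Sym_n(F)_{\ge0}}[Z(T,\ph)]\,\qq^T\ \in\ \CH^{nd_+}(S)[[\qq]].
\end{equation}
The question is whether every linear functional on the Chow group carries this series to an absolutely convergent Hilbert-Siegel modular form of parallel weight $\frac m2+1$.

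For functionals that factor through cohomology, this is the theorem of Kudla and Millson \cite{KM}, \cite{K.duke}, worked out for arbitrary $d_+$ by Rosu and Yott \cite{RY}. For $F=\Q$, it holds for all functionals, by the work of Borcherds \cite{Bo}, Zhang \cite{Zh}, and Bruinier and Westerholt-Raum \cite{BWR}. For $d_+=1$ it is due to Yuan, Zhang and Zhang \cite{YZZ}, with convergence as a hypothesis when $n>1$. Maeda \cite{Mae} extended their result to $d_+>1$, keeping this hypothesis and assuming the Bloch-Beilinson conjecture in codimension $d_+$. In the unitary setting, with one indefinite place, convergence was recently established by Raum \cite{Ra}.

By the Bloch-Beilinson conjecture we mean the following assertion \cite{Be}: on a smooth projective variety over $\overline\Q$, the Abel-Jacobi map is injective, up to torsion, on cohomologically trivial cycle classes defined over $\overline\Q$.

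\begin{theo}[Kudla \cite{K}]\label{main}
If the Bloch-Beilinson conjecture holds, then the series \eqref{series} is modular for every $n$ with $1\le n\le m$.
\end{theo}

Here modularity includes both absolute convergence and the transformation law \eqref{law} for the Weil representation. We deduce the theorem from an unconditional statement. Write $\CH^k(S)_{\AJ}$ for the span of the cohomologically trivial classes whose Abel-Jacobi invariant vanishes.

\begin{theo}\label{uncond}
The image of the series \eqref{series} under any linear functional that vanishes on $\CH^{nd_+}(S)_{\AJ}$ is modular.
\end{theo}

We keep the outline of Kudla's proof, which is based on the embedding trick of \cite{YZZ}. Adding a large totally positive space $U$ to $V$ gives a variety $\wt S$ with $H^{2nd_+-1}(\wt S)=0$. One applies the Kudla-Millson theorem on $\wt S$, pulls back to $S$, and cancels a theta series of $U$. Three steps account for most of the length of \cite{K}, and we replace each of them.

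(1) \emph{Cancellation.} In \cite[\S8]{K}, convergence is proved by an argument of Bruinier which uses the normality of the Baily-Borel compactification and Kn\"oller's results on its completed local rings. We observe that the theta series of a sufficiently sparse lattice is within $\frac12$ of the constant $1$, in the norm that measures absolute convergence at a given point. Division by such a series preserves convergence at that point.

(2) \emph{Vanishing.} In \cite[\S9]{K}, this is extracted from the Vogan-Zuckerman classification \cite{VZ}. We obtain the same range from the Akizuki-Nakano theorem and the isomorphism $\wedge^a\EE\simeq\wedge^{m-a}\EE$ for an oriented orthogonal bundle of rank $m$.

(3) \emph{Pullback.} In \cite[\S\S4, 6]{K}, the cycles are treated as subvarieties, which leads to normal cones, Segre classes, and covers on which the cycles become embedded. We use their normalizations instead. The fiber product is then smooth, and the Whitney formula computes the excess class.

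\begin{rem}
(i) The only modularity results that we quote are the Kudla-Millson theorem in cohomology and the transformation law for definite theta series. Both are also quoted in \cite{K}. No result proved in \cite{K} is used. In particular, we neither need nor reprove its product formula.

(ii) The statements of Propositions~\ref{pullback} and~\ref{vanishing} are in \cite{K}, and the former goes back to \cite{YZZ} when $d_+=1$. Treating special cycles as unramified maps is customary for integral models, cf.\ \cite{HoMa}. The bundle $\EE$ and its self-duality are standard in the theory of orthogonal modular forms, cf.\ \cite{HM}, and the Kodaira-Nakano method was applied to locally symmetric varieties already by Calabi and Vesentini \cite{CV}. We do not know of an earlier source for the arguments in (1) and (2), or for Theorem~\ref{uncond} in this generality.
\end{rem}

Section~\ref{sec2} contains the definitions. The pullback formula is proved in Section~\ref{sec3} and applied in Section~\ref{sec4}. The two theorems are deduced in Section~\ref{sec5}, and the vanishing result is proved in Section~\ref{sec6}. In these sections we assume that $d_+<d$, as in the abstract and \S5 of \cite{K}. The introduction of \cite{K} also admits anisotropic spaces with $d_+=d$, which forces $m\le2$. Then $\wt S$ is not compact, and Section~\ref{sec7} supplies the necessary changes.

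\section{Special cycles and their generating series}\label{sec2}

Chow groups are those of complex varieties and, like cohomology groups, have complex coefficients unless otherwise indicated. Extension of the ground field is injective on such groups, so the results also apply to models over number fields. We use GAGA without comment.

\subsection{The cycles}
Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of $F$, with $V_j=V\otimes_{F,\sigma_j}\R$ indefinite for $j\le d_+$. Let $D=\prod_{j\le d_+}D_j$, where $D_j$ is one of the two components of
$$\{\,w_j\in (V_j)_\C\mid (w_j,w_j)=0,\ (w_j,\bar w_j)<0\,\}/\C^\times.$$
Let $\Gamma\subset\SO(V)$ be a neat arithmetic group preserving $D$. It acts freely, and $S=\Gamma\back D$ is smooth and projective of dimension $md_+$.

The tautological line bundle $\LL_j$ of $D_j$ and the rank $m$ bundle $\EE_j=\LL_j^\perp/\LL_j$ descend to $S$, and $\EE_j$ inherits a nondegenerate symmetric bilinear form. Since $D_j$ is open in a quadric,
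\begin{equation}\label{tangent}
TS=\bigoplus_j\Hom(\LL_j,\EE_j).
\end{equation}
Put $\CC=\bigoplus_j\LL_j^\vee$ and $\cc=c_{d_+}(\CC)\in\CH^{d_+}(S)$.

For $x\in V^n$, let $Q(x)=\frac12((x_a,x_b))_{a,b}$, let $W(x)$ be the span of the components $x_a$, and let $r(x)=\dim_FW(x)$. Let $D_x\subset D$ be the analytic subspace defined by the equations $(w_j,x_a)=0$, for all $j$ and $a$. It is nonempty exactly when $W(x)$ is totally positive definite, and its points then form the connected domain attached to $W(x)^\perp$. If $\Gamma_x$ is the stabilizer of $x$, we have a finite morphism
$$i_x:Y_x=\Gamma_x\back D_x\longrightarrow S.$$

\begin{lem}\label{normal}
The analytic space $D_x$ is smooth, and the normal bundle $N_x=i_x^*TS/TY_x$ is isomorphic to $i_x^*\CC^{\oplus r(x)}$.
\end{lem}

\begin{proof}
Pairing with a basis $e_1,\dots,e_r$ of $W(x)$ gives a $\Gamma_x$-invariant section of $\CC^{\oplus r}$ on $D$ whose zero scheme is $D_x$. At a zero, the derivative of this section sends $\xi\in\Hom(\LL_j,\EE_j)$ to $((\xi(\cdot),e_a))_a\in(\LL_j^\vee)^{\oplus r}$. The $e_a$ have nonsingular Gram matrix, so their images in $\EE_j$ are linearly independent. The derivative is therefore surjective, and both claims follow.
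\end{proof}

Define
$$[Z(x)]=i_{x*}[Y_x]\cdot\cc^{\,n-r(x)}\ \in\ \CH^{nd_+}(S),$$
which is zero if $D_x$ is empty. This is the class used in \cite{K}, because $i_x$ is birational onto its image. Indeed, an element of $\Gamma$ that carries a very general point of $D_x$ into $D_x$ preserves $D_x$, and hence $W(x)$. It has finite order on this totally definite space, and so lies in $\Gamma_x$ by neatness.

\subsection{The generating series}
Let $\HH_n$ be the Siegel half space, and for $\tau\in\HH_n^d$ put $\qq^T=\exp(2\pi i\sum_j\tr(\sigma_j(T)\tau_j))$. A \emph{formal Fourier series} is a sum $\sum_Ta(T)\qq^T$ supported on the totally positive semi-definite elements of some lattice in $\Sym_n(F)$. Only finitely many such elements have $\tr_{F/\Q}\tr T$ below a given bound, so these series can be multiplied.

Write $\Sch(V)$ for the Schwartz space of $V(\A_f)^n$. For $\ph\in\Sch(V)^\Gamma$, the series \eqref{series} is
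\begin{equation}\label{def}
\phi_n(\tau,\ph,S)=\sum_{x\in\Gamma\back V^n}\ph(x)\,[Z(x)]\,\qq^{Q(x)}.
\end{equation}
Each coefficient is a finite sum, by reduction theory. We write $\phi_n(\tau,\ph,S,\lambda)$ for the image of the series under a linear functional $\lambda$.

Let $\mathcal G$ be the double cover of $\Sp_n(F)$ whose elements $\gamma$ are matrices
$\left(\begin{smallmatrix}*&*\\ C&C'\end{smallmatrix}\right)$
together with a holomorphic square root $J(\gamma,\tau)$ of $\prod_j\det(\sigma_j(C)\tau_j+\sigma_j(C'))$. It acts on $\Sch(V)$ by the finite part $\omega$ of the Weil representation \cite{We}. This action commutes with $\SO(V)(\A_f)$, and on $\Sch(U\oplus V)=\Sch(U)\otimes\Sch(V)$ it is the tensor product action. A family $f(\tau,\ph)$ of complex formal Fourier series, indexed by an $\omega$-stable subspace of $\Sch(V)$, is called \emph{modular} if each member converges absolutely on $\HH_n^d$ and
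\begin{equation}\label{law}
f(\gamma\tau,\omega(\gamma)\ph)=J(\gamma,\tau)^{\dim V}f(\tau,\ph),\qquad\gamma\in\mathcal G.
\end{equation}
The convergence is then locally uniform, since $|\qq^T|$ is nonincreasing in $\operatorname{Im}\tau$. As the Weil representation is smooth, each $f(\tau,\ph)$ is a holomorphic Hilbert-Siegel modular form of parallel weight $\frac12\dim V$ for a congruence subgroup. The basic example is the family of theta series of a totally positive definite space $U$,
$$\theta(\tau,\ph^0)=\sum_{u\in U^n}\ph^0(u)\,\qq^{Q(u)},\qquad\ph^0\in\Sch(U).$$

Let $G=R_{F/\Q}\mathrm{GSpin}(V)$, and let $G(\Q)_+$ be the stabilizer of $D$ in $G(\Q)$. For a neat compact open subgroup $K\subset G(\A_f)$, let $\Gamma_K$ be the image of $G(\Q)_+\cap K$ in $\SO(V)$. The ad\`elic Shimura variety of level $K$ is a finite disjoint union of varieties $\Gamma_{gKg^{-1}}\back D$. On such a component, the ad\`elic series of \cite[\S5]{K} is by definition the series \eqref{def} for the function $\ph(g^{-1}\,\cdot\,)$. It therefore suffices to prove the theorems for \eqref{def}.

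\subsection{The series in cohomology}
Let $\cl$ denote the cycle class map. The following known result holds for every space of signature \eqref{sig}, anisotropic or not.

\begin{theo}[Kudla-Millson \cite{KM}; Rosu-Yott {\cite[Theorem 1.1]{RY}}]\label{KMthm}
Let $S=\Gamma_K\back D$, and let $\mu$ be a linear functional on $H^{2nd_+}(S)$. Then the family $\phi_n(\tau,\ph,S,\mu\circ\cl)$, $\ph\in\Sch(V)^K$, is modular.\footnote{The statement in \cite{RY} is ad\`elic. Its cycles make up the quotient by $G(\Q)$ of the space of triples $(x,z,hK)$ with $z\perp x$, weighted by $\ph(h^{-1}x)$. Over the identity component one may take $z\in D$ and $h=1$, which gives \eqref{def}. In the degenerate terms, $\cl(\cc)$ is the class of the Kudla-Millson form at $x=0$, by \cite[Corollary 4.12]{K.Bints}. This fixes the sign of $\cc$, which is printed differently in the arXiv version of \cite{RY}.}
\end{theo}

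\section{A pullback formula}\label{sec3}

We use the excess intersection formula in the following form. Let $\rho:X\to M$ and $i:Y\to M$ be morphisms of smooth varieties, with $i$ proper. Suppose that the scheme $P=X\times_MY$ is smooth, and let $p:P\to X$ be the projection. On each component of $P$, define a vector bundle $E$ by the exact sequence
\begin{equation}\label{excess-seq}
0\to TP\to TX\oplus TY\to TM\to E\to0,
\end{equation}
in which all bundles are pulled back to $P$. Then
\begin{equation}\label{excess}
\rho^*i_*[Y]=p_*\big(c_{\rm top}(E)\cap[P]\big).
\end{equation}
This is \cite[Theorems 6.2(a) and 6.3]{Fu}, applied to the graph $X\to X\times M$ of $\rho$ and its base change $P\to X\times Y$. Neither $\rho$ nor $i$ has to be an embedding.

Let $U$ be a totally positive definite space, possibly zero, and let $\wt V=U\oplus V$ be the orthogonal sum. Objects attached to $\wt V$ carry a tilde, and we choose $\wt D\supset D$. We view $\SO(V)$ as the subgroup of $\SO(\wt V)$ acting trivially on $U$. Suppose that $\Gamma\subset\wt\Gamma$, so that there is a morphism $\rho:S\to\wt S$, with $\rho^*\wt\CC=\CC$.

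\begin{prop}\label{pullback}
Let $\ph^0\in\Sch(U)$ and $\ph\in\Sch(V)^\Gamma$ be such that $\ph^0\otimes\ph$ is $\wt\Gamma$-invariant. Then
$$\rho^*\phi_n(\tau,\ph^0\otimes\ph,\wt S)=\theta(\tau,\ph^0)\cdot\phi_n(\tau,\ph,S).$$
\end{prop}

\begin{proof}
Fix $y\in\wt V^n$, and write the elements of its orbit $\wt\Gamma y$ as $u+x$, with $u\in U^n$ and $x\in V^n$. The base change of $\wt Y_y\to\wt S$ to the covering space $\wt D$ is the disjoint union of the $\wt D_{u+x}$ over this orbit. Since $U\perp V$, the equations of $\wt D_{u+x}$ restrict on $D$ to the equations of $D_x$. Moreover, the stabilizer of $u+x$ in $\Gamma$ is $\Gamma_x$. Restricting to $D$ and dividing by $\Gamma$, we obtain an isomorphism of schemes
$$S\times_{\wt S}\wt Y_y\ \simeq\coprod_{u+x\,\in\,\Gamma\back\wt\Gamma y}Y_x.$$
By Lemma~\ref{normal}, this scheme is smooth. By the same lemma and \eqref{excess-seq},
$$[E]=[\wt N_y]-[N_x]=(r(y)-r(x))\,[\CC]$$
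in the Grothendieck group of $Y_x$. The Whitney formula gives $c_{\rm top}(E)=i_x^*\cc^{\,r(y)-r(x)}$. Multiplying \eqref{excess} by $\cc^{\,n-r(y)}$, we find that
$$\rho^*[\wt Z(y)]=\sum_{u+x\,\in\,\Gamma\back\wt\Gamma y}[Z(x)].$$
Now sum over $y\in\wt\Gamma\back\wt V^n$ with the weights
$(\ph^0\otimes\ph)(y)\,\qq^{Q(y)}=\ph^0(u)\qq^{Q(u)}\cdot\ph(x)\qq^{Q(x)}$, and note that $\Gamma\back\wt V^n=U^n\times(\Gamma\back V^n)$.
\end{proof}

Suppose that $\Gamma_1\subset\Gamma$ has finite index, and let $\pi:S_1\to S$ be the corresponding cover. The case $U=0$ says that $\pi^*\phi_n(\tau,\ph,S)=\phi_n(\tau,\ph,S_1)$. Hence
\begin{equation}\label{cover}
\phi_n(\tau,\ph,S)=(\deg\pi)^{-1}\,\pi_*\phi_n(\tau,\ph,S_1).
\end{equation}

\section{The embedding trick}\label{sec4}

Put $k=nd_+$, and fix a totally positive definite space $U$ of dimension $4k$. Since $d_+<d$, the space $\wt V=U\oplus V$ is anisotropic. Since $2k-1<\frac12(m+4k)$, Proposition~\ref{vanishing} below shows that, at every neat level,
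\begin{equation}\label{odd}
H^{2k-1}(\wt S)=0.
\end{equation}
Fix a linear functional $\lambda$ on $\CH^k(S)$ that vanishes on $\CH^k(S)_{\AJ}$, and write
$$f(\tau,\ph)=\phi_n(\tau,\ph,S,\lambda).$$

\begin{prop}\label{products}
For all $\ph^0\in\Sch(U)$ and $\ph\in\Sch(V)^\Gamma$, the formal product
$$\Phi(\tau,\ph^0,\ph)=\theta(\tau,\ph^0)\cdot f(\tau,\ph)$$
converges absolutely on $\HH_n^d$. For all $\gamma\in\mathcal G$, it satisfies
\begin{equation}\label{prod-law}
\Phi(\gamma\tau,\omega(\gamma)\ph^0,\omega(\gamma)\ph)=J(\gamma,\tau)^{\dim U+\dim V}\,\Phi(\tau,\ph^0,\ph).
\end{equation}
\end{prop}

\begin{proof}
Choose a neat $\wt K$ fixing $\ph^0\otimes\ph$, and take $\wt\Gamma=\Gamma_{\wt K}$. The group $\Gamma_1=\Gamma\cap\wt\Gamma$ has finite index in $\Gamma$, and we have morphisms $\pi:S_1\to S$ and $\rho:S_1\to\wt S$. Put
$$R=(\deg\pi)^{-1}\pi_*\rho^*:\ \CH^k(\wt S)\longrightarrow\CH^k(S).$$
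By \eqref{odd}, the $k$th intermediate Jacobian of $\wt S$ is zero, so that $\ker(\cl)=\CH^k(\wt S)_{\AJ}$. Abel-Jacobi maps commute with pullback and pushforward. Thus $R$ carries $\ker(\cl)$ into $\CH^k(S)_{\AJ}$, and $\lambda\circ R=\mu\circ\cl$ for some functional $\mu$ on $H^{2k}(\wt S)$. By Proposition~\ref{pullback} and \eqref{cover},
$$\Phi(\tau,\ph^0,\ph)=\phi_n(\tau,\ph^0\otimes\ph,\wt S,\mu\circ\cl).$$
The function $\omega(\gamma)\ph^0\otimes\omega(\gamma)\ph$ is also fixed by $\wt K$, so this identity holds for it with the same $\wt S$ and $\mu$. Both assertions now follow from Theorem~\ref{KMthm}.
\end{proof}

\section{Convergence of formal Fourier series}\label{sec5}

\begin{lem}\label{cancel}
Let $f$ be a complex formal Fourier series. If $\theta(\tau,\ph^0)\cdot f$ converges absolutely on $\HH_n^d$ for every $\ph^0\in\Sch(U)$, then so does $f$.
\end{lem}

\begin{proof}
Fix $\tau\in\HH_n^d$. For a formal Fourier series $g=\sum_Ta(T)\qq^T$ and $0\le B\le\infty$, put
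$$\|g\|_B=\sum_{\tr_{F/\Q}\tr T\le B}|a(T)\,\qq^T|.$$
This is finite when $B<\infty$. Also $\|gh\|_B\le\|g\|_B\|h\|_B$, because the trace is additive and is nonnegative on the supports.

Let $\Lambda$ be a lattice in $U^n$. For $N\ge1$, the series $\theta_N=\sum_{u\in N\Lambda}\qq^{Q(u)}$ is one of the $\theta(\tau,\ph^0)$. The number $\|1-\theta_N\|_\infty$ is bounded by a tail of the convergent sum $\sum_{u\in\Lambda}|\qq^{Q(u)}|$, so it is at most $\frac12$ for some large $N$. From $f=\theta_Nf+(1-\theta_N)f$ we get
$$\|f\|_B\le\|\theta_Nf\|_\infty+\tfrac12\|f\|_B$$
for every finite $B$. Hence $\|f\|_\infty\le2\,\|\theta_Nf\|_\infty<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncond}]
By Proposition~\ref{products} and Lemma~\ref{cancel}, every $f(\tau,\ph)$ converges absolutely, so $\Phi$ is a product of holomorphic functions. By the transformation law for $\theta$, the identity \eqref{prod-law} becomes
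$$\theta(\tau,\ph^0)\cdot\Big(f(\gamma\tau,\omega(\gamma)\ph)-J(\gamma,\tau)^{\dim V}f(\tau,\ph)\Big)=0.$$
If $\ph^0(0)=1$, the first factor has constant term $1$ and is not identically zero. So the second factor vanishes, which is \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Gamma=\Gamma_K$, then $S$, the bundles $\LL_j$ and the special subvarieties are defined over $\overline\Q$, by the theory of canonical models \cite{Mi}. The same then holds on every finite \'etale cover. By \eqref{cover}, we may assume that $S$ is such a cover.

The Bloch-Beilinson conjecture implies that the span of the classes $[Z(x)]$ meets $\CH^k(S)_{\AJ}$ only in $0$. This holds with rational coefficients, and so with complex coefficients. Hence any linear functional on $\CH^k(S)$ agrees on this span with one that vanishes on $\CH^k(S)_{\AJ}$, and Theorem~\ref{uncond} applies.
\end{proof}

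\begin{rem}
For a Shimura variety $S$, we have used the conjecture only for $S$ itself, in codimension $nd_+$. Kudla uses it for the varieties $\wt S$, where it says that $\cl$ is injective on classes of codimension $nd_+$ defined over $\overline\Q$. That hypothesis suffices here as well. It implies that, for arbitrary $\lambda$, the functional $\lambda\circ R$ agrees with some $\mu\circ\cl$ on the special cycles, and the proof of Proposition~\ref{products} needs nothing more.
\end{rem}

\section{Hodge numbers and the Akizuki-Nakano theorem}\label{sec6}

The theorem of Akizuki and Nakano \cite{AN} states that, for a positive line bundle $\mathcal A$ on a compact complex manifold $X$,
\begin{equation}\label{nakano}
H^q(X,\Omega_X^a\otimes\mathcal A^{-1})=0\qquad\text{if }a+q<\dim X.
\end{equation}
The next result applies to any anisotropic space of signature \eqref{sig}. Applied to $\wt V$, it gives \eqref{odd}.

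\begin{prop}\label{vanishing}
If $q<p<\frac m2$, then $H^q(S,\Omega^p_S)=0$. In particular, $H^i(S)=0$ for all odd $i<\frac m2$.
\end{prop}

\begin{proof}
The filtration $\LL_j\subset\LL_j^\perp\subset(V_j)_\C$ has graded pieces $\LL_j$, $\EE_j$ and $\LL_j^\vee$. Since $\Gamma\subset\SO(V)$, it follows that $\det\EE_j$ is trivial. As $\EE_j$ is self-dual, we get $\wedge^a\EE_j\simeq\wedge^{m-a}\EE_j$. By \eqref{tangent}, $\Omega^1_S$ is the direct sum of the bundles $\Omega_j=\LL_j\otimes\EE_j$, and these therefore satisfy
\begin{equation}\label{star}
\wedge^a\Omega_j\ \simeq\ \wedge^{m-a}\Omega_j\otimes\LL_j^{-(m-2a)}.
\end{equation}
Now $\Omega_S^p$ is the direct sum of the bundles $\mathcal F=\bigotimes_j\wedge^{p_j}\Omega_j$ with $\sum_jp_j=p$. By \eqref{star}, such an $\mathcal F$ is also a direct summand of
$$\Omega_S^{\,\dim S-p}\otimes\mathcal A^{-1},\qquad\text{where }\mathcal A=\bigotimes_j\LL_j^{\,m-2p_j}.$$
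The bundle $\LL_j^m=\det\Omega_j$ comes from the canonical bundle of the bounded symmetric domain $D_j$, so the invariant metric on $\LL_j$ has positive curvature on $D_j$. Every exponent $m-2p_j$ is positive, and hence $\mathcal A$ is positive on $S$. For $q<p$ we have $(\dim S-p)+q<\dim S$, and \eqref{nakano} gives $H^q(S,\mathcal F)=0$.

The second assertion follows from the Hodge decomposition and Hodge symmetry, since $p\ne q$ when $p+q$ is odd.
\end{proof}

This completes the proof of both theorems for $d_+<d$.

\section{Totally indefinite spaces}\label{sec7}

Finally, suppose that $V$ is anisotropic and $d_+=d$. Then $S$ is projective, while $\wt S$ is smooth and quasi-projective. The bundles $\wt\LL_j$ and the maps $\rho$ and $\wt Y_y\to\wt S$ are still algebraic, and the latter maps are finite \cite{Mi}. Thus the fiber product in Proposition~\ref{pullback} is still projective, and the proof of that proposition is unchanged. Theorem~\ref{KMthm} also remains available. The compactness of $\wt S$ entered at only two other points.

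\emph{The vanishing \eqref{odd}.} Put $\wt m=m+4k$, and give $\wt S$ an invariant K\"ahler metric, which is complete. By the theorem of Looijenga \cite{Lo} and Saper-Stern \cite{SS}, the space of square integrable harmonic $i$-forms on $\wt S$ is isomorphic to the $i$th intersection cohomology group of the Baily-Borel compactification. This group is $H^i(\wt S)$ when $i$ is less than the complex codimension of the boundary. The boundary has dimension at most $d$, so this codimension is at least $(\wt m-1)d>2k-1$.

The space of such harmonic forms decomposes into types $(p,q)$, and complex conjugation exchanges $p$ and $q$. The part of type $(p,q)$ is the reduced $L^2$ Dolbeault group $H^q_{(2)}(\wt S,\Omega^p)$. It thus suffices to show that $H^q_{(2)}(\wt S,\mathcal F)=0$ for $q<p<\wt m/2$, with $\mathcal F$ and $\mathcal A$ as in the proof of Proposition~\ref{vanishing}. The isomorphisms \eqref{star} come from isomorphisms of homogeneous bundles, and any two invariant metrics on a homogeneous bundle are comparable. So $H^q_{(2)}(\wt S,\mathcal F)$ is a summand of
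$$H^q_{(2)}(\wt S,\Omega^{\,\dim\wt S-p}\otimes\mathcal A^{-1}),$$
and we may compute this group using the curvature of $\mathcal A$ as the K\"ahler form. When that form is complete, as it is here, \eqref{nakano} holds for $L^2$ cohomology \cite[Chapter VII, \S3, and Chapter VIII, \S4]{De}. This proves \eqref{odd}.

\emph{The inclusion $R(\ker\cl)\subset\CH^k(S)_{\AJ}$.} For a smooth quasi-projective variety $X$, the cycle class map lifts to Deligne-Beilinson cohomology $H^{2k}_{\mathcal D}(X,\Q(k))$, compatibly with pullback. The kernel of $H^{2k}_{\mathcal D}(X,\Q(k))\to H^{2k}(X,\Q(k))$ is a quotient of $H^{2k-1}(X,\C)$. For projective $X$, the lifted class of a cohomologically trivial cycle is its Abel-Jacobi invariant. See \cite{EV} and \cite{Ja} for these facts. By \eqref{odd}, a cohomologically trivial rational class $z$ of codimension $k$ on $\wt S$ has trivial Deligne-Beilinson class. The same is then true of $\rho^*z$ on the projective variety $S_1$. Thus $\rho^*z\in\CH^k(S_1)_{\AJ}$, and $Rz\in\CH^k(S)_{\AJ}$.

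Proposition~\ref{products} therefore holds in this case too, and Section~\ref{sec5} applies without change to give Theorems~\ref{uncond} and~\ref{main}.

\begin{thebibliography}{99}
\parskip=1pt

\bibitem{AN} Y. Akizuki and S. Nakano, \emph{Note on Kodaira-Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. \textbf{30} (1954), 266--272.

\bibitem{Be} A. Beilinson, \emph{Height pairing between algebraic cycles}, in: $K$-theory, Arithmetic and Geometry, Lecture Notes in Math. \textbf{1289}, Springer, 1987.

\bibitem{Bo} R. Borcherds, \emph{The Gross-Kohnen-Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{BWR} J. H. Bruinier and M. Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier-Jacobi series}, Forum Math. Pi \textbf{3} (2015), e7.

\bibitem{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. \textbf{71} (1960), 472--507.

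\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Deligne-Beilinson cohomology}, in: Beilinson's Conjectures on Special Values of $L$-Functions, Academic Press, 1988, 43--91.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{HM} S. Horinaga and S. Ma, \emph{Holomorphic differential forms on some orthogonal modular varieties}, arXiv:2606.31395.

\bibitem{HoMa} B. Howard and K. Madapusi, \emph{Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}, arXiv:2211.05108.

\bibitem{Ja} U. Jannsen, \emph{Deligne homology, Hodge-$\mathcal D$-conjecture, and motives}, in: Beilinson's Conjectures on Special Values of $L$-Functions, Academic Press, 1988, 305--372.

\bibitem{K.duke} S. Kudla, \emph{Algebraic cycles on Shimura varieties of orthogonal type}, Duke Math. J. \textbf{86} (1997), 39--78.

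\bibitem{K.Bints} S. Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. \textbf{137} (2003), 293--349.

\bibitem{K} S. Kudla, \emph{Remarks on generating series for special cycles}, arXiv:1908.08390.

\bibitem{KM} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem{Lo} E. Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. \textbf{67} (1988), 3--20.

\bibitem{Mae} Y. Maeda, \emph{The modularity of special cycles on orthogonal Shimura varieties over totally real fields under the Beilinson-Bloch conjecture}, arXiv:1908.08063.

\bibitem{Mi} J. S. Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles}, in: Automorphic Forms, Shimura Varieties, and $L$-Functions, Vol. I, Academic Press, 1990, 283--414.

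\bibitem{Ra} M. Raum, \emph{The geometric unitary Kudla conjecture}, arXiv:2603.04282.

\bibitem{RY} E. Rosu and D. Yott, \emph{Generating series of a new class of orthogonal Shimura varieties}, Algebra Number Theory \textbf{14} (2020), 2743--2772; arXiv:1812.05183.

\bibitem{SS} L. Saper and M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. \textbf{132} (1990), 1--69.

\bibitem{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\bibitem{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross-Kohnen-Zagier theorem over totally real fields}, Compositio Math. \textbf{145} (2009), 1147--1162.

\bibitem{Zh} W. Zhang, \emph{Modularity of generating functions of special cycles on Shimura varieties}, thesis, Columbia University, 2009.

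\end{thebibliography}

\end{document}
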